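# Few bosons in a box: A Hall plateau at exactly 1/2 from center-of-mass drifts and cloud radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall plateaus of few-atom fractional Chern insulators are known from simulations, where their height is only approximately quantized and depends on how the bulk density is estimated. We study the Harper-Hofstadter-Hubbard model in a hard circular box, for any number $N\ge2$ of bosons and any repulsion, including the hardcore case. We extract the Hall conductivity from the center-of-mass drift and the mean square radius of the cloud. We prove that, as the flux density $\alpha$ tends to zero, this conductivity forms a plateau at exactly $1/2$, with no finite-$N$ correction. We also locate both ends of the plateau: it occurs when the number of flux quanta in the box lies between $\ln\ln(1/\alpha)$ and $2\ln(1/\alpha)$. The ground state converges to the Laughlin state inside this window, and becomes orthogonal to it on both sides. Finally, the plateau value certifies the Laughlin state among all low-energy states.

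## I. Introduction

Optical-lattice experiments now prepare fractional quantum Hall states of two and three atoms [1,2]. Their Hall response is measured with the two protocols analyzed by Repellin, Léonard and Goldman [3]. In the first, the cloud is released from a box under a force $F$, and its transverse velocity $v_\perp$ gives

$$\sigma_{\rm H}/\sigma_0=2\pi\rho_{\rm bulk}\,v_\perp/F. \tag{1}$$

In the second, the bulk density $\rho_{\rm bulk}$ is differentiated with respect to the flux, following Streda [4]. A related displacement protocol was proposed by Motruk and Na [5].

The simulations of Ref. [3] show a plateau near $1/2$ for four bosons, and quantization within about 5% for ten. For small clouds, the height depends on the region used to evaluate $\rho_{\rm bulk}$. The same difficulty appears in the recent three-atom Pfaffian experiment, where the finite-size prediction is $0.94$ rather than $1$ [2].

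Rigorous results are available in the continuum. Lewin and Seiringer obtained the Laughlin state at fixed $N$ in a rotating harmonic trap [6], and Seiringer and Yngvason derived pseudopotentials from short-range forces [7]. Spectral gaps [8] and a fractional Hall index [9] were recently established within the lowest Landau level (LLL). These results do not cover the Hubbard lattice, a hard wall, or the drift measurement.

In this work, we treat the model and geometry of Ref. [3] analytically at small flux. We replace $\rho_{\rm bulk}$ by the density of a uniform disk having the same particle number and second moment as the cloud. We prove that Eq. (1) then gives a plateau at exactly $1/2$ for each $N\ge2$, bound its error, and determine its two edges. We also show that the central-density prescription keeps a finite-$N$ error in the same limit.

Section II states the ground-state results. Section III treats the drift, and Section IV the static measurement. Section V discusses experiments and the limits of our results. The ground-state proofs are in the Appendices.

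## II. Laughlin droplet in a box: Ground-state properties

We set $\hbar$, the tunneling amplitude and the lattice spacing to one, and write

$$B=2\pi\alpha,\qquad \lambda=\ln(1/B).$$

The lattice $\Lambda$ is any translate of $\mathbb Z^2$. Let $\boldsymbol\pi=-i\nabla-\mathbf A$, with $\mathbf A=\frac B2(-y,x)$. The hopping operators $t_\mu=e^{i\pi_\mu}$, $\mu=x,y$, obey $t_xt_y=e^{-iB}t_yt_x$. Up to a gauge choice and a constant, the Harper-Hofstadter-Hubbard Hamiltonian is

$$H=\sum_{i=1}^Nh_i+U\sum_{i<j}\delta_{\mathbf r_i,\mathbf r_j},\qquad h=\sum_\mu(2-t_\mu-t_\mu^\dagger).$$

Here $0<U\le\infty$, and $U=\infty$ means hardcore bosons. The box is $D=\{\mathbf r\in\Lambda:|\mathbf r|\le R\}$. A ground state in the box minimizes $\langle H\rangle$ among normalized bosonic states supported in $D^N$. The box encloses $\Phi=BR^2/2$ flux quanta.

With $z=\sqrt{B/2}\,(x+iy)$ and $s=|z|^2$, the LLL has the orthonormal basis

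$$\varphi_m=\sqrt{B/2\pi m!}\;z^me^{-s/2}.$$

Let $L$ be the total angular momentum. The Laughlin state $\Psi_{\rm L}\propto\prod_{i<j}(z_i-z_j)^2e^{-\sum_is_i/2}$ has $L=N(N-1)$. We write $\tilde\Psi_{\rm L}$ for its normalized restriction to the lattice.

From the density profile $n(\mathbf r)$ we define

$$\rho_*=\frac{N^2}{2\pi\sum_{\mathbf r}|\mathbf r|^2n(\mathbf r)},\qquad \nu_*=\frac{\rho_*}{\alpha}=\frac{N^2}{2\langle\sum_is_i\rangle}. \tag{2}$$

For a uniform disk, $\rho_*$ is the density. The definition has no adjustable parameter. It is motivated by the standard LLL identity $\langle\sum_is_i\rangle=\langle L\rangle+N$ [10], whose right-hand side equals $N^2$ for the Laughlin state.

**Theorem 1.** *Fix $N\ge2$, $U\in(0,\infty]$ and $\delta\in(0,1)$, and let $\alpha\to0$. Let $\psi$ be any ground state in the box.*

*(a) If $(1+\delta)\ln\lambda\le\Phi\le(2-\delta)\lambda$, then*

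$$1-|\langle\tilde\Psi_{\rm L},\psi\rangle|^2+\big|\nu_*-\tfrac12\big|\le C\Phi^C\theta,\qquad \theta=\sqrt\lambda\,e^{-\Phi/2}+Be^{\Phi/2}. \tag{3}$$

*The constant $C$ depends only on $N,U,\delta$. The bound tends to zero uniformly in this window.*

*(b) If $\Phi\to\infty$ with $\Phi\le(1-\delta)\ln\lambda$, then $\psi$ approaches the condensate $\varphi_0^{\otimes N}$, and $\nu_*\to N/2$.*

*(c) If $\Phi\ge(2+\delta)\lambda$, then $\langle\tilde\Psi_{\rm L},\psi\rangle\to0$, and $\limsup\nu_*\le N/(4N-2)\le1/3$.*

At $\Phi=\lambda$, the error (3) is of order $\alpha^{1/2}$ up to logarithms. For a box with $N_s$ sites, the window reads $\ln\ln N_s<\alpha N_s<2\ln N_s$ to leading order.

The two edges come from three competing energies. Up to powers of $\Phi$, the wall costs $Be^{-\Phi}$. A pair with relative angular momentum $0$ costs $B/\lambda$. Because the lattice mixes Landau levels, a pair with relative angular momentum $2$ costs $B^3/\lambda$. The Laughlin state is selected when the first energy lies between the other two.

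## III. The center-of-mass Hall drift

At time $\tau=0$ the wall is removed, and the state evolves with $H-FX$ on the whole lattice. Here $F>0$, $X=\sum_ix_i$ and $Y=\sum_iy_i$. The measured velocity is

$$v_\perp=-\frac{\langle Y\rangle_\tau-\langle Y\rangle_0}{N\tau}.$$

### A. Drift of interacting bosons

In the continuum, Galilean invariance gives every state the drift velocity $F/B$ [11,12]. The lattice breaks this symmetry. The following bound controls the effect, for all $N$, $U$ and $B$.

**Theorem 2.** *Let the initial state have finite support and energy $E_0=\langle H\rangle$. Put $\bar E=4E_0+B+16NF^2/B^2$. For $0<NF\tau\le1/4$,*

$$\Big|\frac{Bv_\perp}F-1\Big|\le\frac{2\sqrt{N\bar E}}{NF\tau}+\frac{2B\bar E+B^2}{F}+\frac{N\bar E}2. \tag{4}$$

*Proof.* Let $T_\mu=t_\mu^{\otimes N}$ and $K_\mu=\sum_it_{\mu,i}$. The velocities are $v_\mu=-i(K_\mu-K_\mu^\dagger)$. Each $T_\mu$ commutes with the interaction and preserves the hardcore subspace. For $U=\infty$, we compress $K_\mu$ to that subspace.

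Write $E=\langle H\rangle$. Commuting unitaries satisfy $|1-\prod_iu_i|^2\le N\sum_i|1-u_i|^2$, and $4\sin^2p\le4(2-2\cos p)$. Hence

$$\|(T_\mu-1)\psi\|^2\le NE,\qquad\|v_\mu\psi\|^2\le4NE. \tag{5}$$

The relations $T_xK_y=e^{-iB}K_yT_x$, $T_yK_x=e^{iB}K_xT_y$ and $[X,T_x]=-NT_x$ give

$$\dot T_x=i(Bv_y+NF)T_x+\mathcal R_x,\qquad \dot T_y=-iBv_xT_y+\mathcal R_y,$$

with $\|\mathcal R_\mu\|\le NB^2$. Take imaginary parts of the expectation values and use Eq. (5):

$$\Big|B\langle v_y\rangle+NF-\tfrac{d}{d\tau}{\rm Im}\langle T_x\rangle\Big|\le2NBE+NB^2+\tfrac12N^2FE, \tag{6}$$

$$\Big|B\langle v_x\rangle+\tfrac{d}{d\tau}{\rm Im}\langle T_y\rangle\Big|\le2NBE+NB^2. \tag{7}$$

Let $E_{\max}$ be the largest value of $E$ up to time $\tau$. We have $\dot E=F\langle v_x\rangle$ and $|{\rm Im}\langle T_\mu\rangle|\le\sqrt{NE}$. Integrating Eq. (7) therefore gives

$$E_{\max}\le E_0+\frac{2F}B\sqrt{NE_{\max}}+NF\tau(2E_{\max}+B).$$

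The middle term is at most $E_{\max}/4+4NF^2/B^2$. With $NF\tau\le1/4$, this yields $E_{\max}\le\bar E$. Integrating Eq. (6) and dividing by $NF\tau$ proves Eq. (4). ∎

### B. The Hall plateau

We now use $\rho_*$ in Eq. (1), and define $\sigma_*=2\pi\rho_*v_\perp/F$. The trial states of Appendix D show that $E_0\le CB$ in all three regimes of Theorem 1. For $B^2\ll F\ll B$ and $\tau=1/(4NF)$, Theorem 2 thus gives

$$\sigma_*=\nu_*\big[1+O(F/B+B^2/F)\big]. \tag{8}$$

This range includes forces much weaker than the cyclotron scale $B^{3/2}$. Combining Eq. (8) with Theorem 1 gives our main result.

**Corollary.** *For every $N\ge2$ and $U\in(0,\infty]$, the drift measurement satisfies*

$$\begin{array}{ll}\sigma_*\to N/2,& 1\ll\Phi\le(1-\delta)\ln\lambda,\\[2pt] \sigma_*\to1/2,&(1+\delta)\ln\lambda\le\Phi\le(2-\delta)\lambda,\\[2pt] \limsup\sigma_*\le1/3,&\Phi\ge(2+\delta)\lambda.\end{array}$$

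The velocity is $F/B$ to leading order in all three regimes. At small flux, the plateau is therefore produced entirely by the density factor in Eq. (1).

### C. Comparison with the central density

Suppose that $\rho_{\rm bulk}$ is instead averaged over a fixed central disk $s\le s_0$. By Theorems 1(a) and 2, Eq. (1) then converges to

$$\frac1{s_0}\sum_mn_mp_m(s_0),\qquad p_m(s)=\frac1{m!}\int_0^st^me^{-t}dt, \tag{9}$$

where $n_m$ are the orbital occupations of $\Psi_{\rm L}$. This analytic function vanishes at infinity, so it equals $1/2$ at most at isolated radii.

For example, for $N=3$ the Laughlin polynomial is

$$\mathsf m_{420}-2\mathsf m_{411}-2\mathsf m_{330}+2\mathsf m_{321}-6\mathsf m_{222}$$

in monomial symmetric functions. The squared norms of these terms are in the ratio $2:2:3:2:2$. Hence $(n_0,\dots,n_4)=(5,6,10,8,4)/11$, and Eq. (9) tends to $5/11$ as $s_0\to0$. This error survives as $\alpha\to0$, whereas the error in $\sigma_*$ does not.

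## IV. The plateau from the density alone: Streda slope and certification

Take two fluxes $\alpha_2\ge(1+\delta)\alpha_1$ within window (a) of the same box. Since $\rho_*=\alpha\nu_*$, Theorem 1 gives

$$\frac{\rho_*(\alpha_2)-\rho_*(\alpha_1)}{\alpha_2-\alpha_1}\to\frac12 .$$

The finite-difference Streda slope is thus quantized already for two atoms.

There is also a converse, which does not assume that the state is a ground state or that it lies in a box.

**Theorem 3.** *Fix $N\ge2$ and $U\in(0,\infty]$, and let $\alpha\to0$. Any state with $\langle H\rangle\le NB+o(B/\lambda)$ satisfies*

$$1-|\langle\tilde\Psi_{\rm L},\psi\rangle|^2\le N^2\Big(\frac1{2\nu_*}-1\Big)+o(1).$$

Among these states, $1/2$ is the largest limiting value of $\nu_*$, and only the Laughlin state attains it.

## V. Experimental considerations

The quantity $\rho_*$ uses the same images as the protocols of Ref. [3], and no bulk region has to be chosen. It should also be useful beyond the Laughlin state. An LLL state with filling $\nu$ and shift $2$ has $L+N=N^2/2\nu$, and hence $\nu_*=\nu$ exactly. This includes the bosonic Read-Rezayi wave functions at $\nu=k/2$ when $k$ divides $N$ [10,13]. We do not claim that these are ground states of the lattice model.

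Our results have three limits.

- Theorems 1 and 3 are asymptotic in $\alpha$ at fixed $N$, and we have not computed their constants. They give no numerical error bar for the 60-site system of Ref. [3].
- They make no statement about the limit $N\to\infty$.
- The Corollary assumes a sudden release. After a slow release, Theorem 2 applies with $E_0$ equal to the energy at the end of the ramp, which we have not bounded.

## Appendix A: The lowest band

Below, $B$ is small, and $C,c>0$ depend only on $N,U,\delta$. The symbol $O^*(x)$ denotes a quantity bounded by $C\Phi^Cx$.

Let $a=(\pi_x+i\pi_y)/\sqrt{2B}=-i(\partial_{\bar z}+z/2)$, so that $\boldsymbol\pi^2=B(2a^\dagger a+1)$. Let $P_0$ project onto the LLL. We call a function on $\mathbb R^2$ *low* if it lies in a fixed finite number of Landau levels. We write $\pi^{(n)}$ for any product of $n$ components of $\boldsymbol\pi$, and $\mathsf S$ for restriction to $\Lambda$.

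### 1. Sampling

Low functions satisfy

$$\langle\mathsf Su,\mathsf Su'\rangle=\langle u,u'\rangle+O(e^{-c/B})\|u\|\|u'\|, \tag{A1}$$

$$\int\sup_{|\mathbf x'-\mathbf x|\le5}|\pi^{(n)}u(\mathbf x')|^2\,d\mathbf x\le CB^n\|u\|^2. \tag{A2}$$

Equation (A1) follows from Poisson summation. For a reciprocal vector $\mathbf g$, the operator $e^{i\mathbf g\cdot\mathbf r}$ displaces $a$ by $|\mathbf g|/\sqrt{2B}$, up to a unitary commuting with $a$ and $a^\dagger$. Its matrix elements between low functions are therefore bounded by $e^{-|\mathbf g|^2/4B}$ times a polynomial in $|\mathbf g|^2/B$. Equation (A2) is the local Sobolev inequality in the symmetric gauge centered at $\mathbf x$.

### 2. Dressed orbitals

We use the small-flux expansion of Harper, Simon and Roy [14]. Let $h_6$ be the Taylor polynomial of $\sum_\mu(2-2\cos\pi_\mu)$ through sixth order. By Eq. (A2), $h\mathsf Su=\mathsf Sh_6u+O(B^4)\|u\|$ for low $u$. On low functions, with $\hat n=a^\dagger a$,

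$$h_6=B(2\hat n+1)-\tfrac{B^2}{24}\big(a^4+a^{\dagger4}+6\hat n^2+6\hat n+3\big)+O(B^3).$$

With $\beta=B/192$, the oscillator state $(1+\beta a^{\dagger4})|0\rangle$ is an eigenvector up to $O(B^3)$. Its Rayleigh quotient is $\epsilon=B-B^2/8+O(B^3)$.

Let $W$ be the isometric part of the map $f\mapsto\mathsf S(1+\beta a^{\dagger4})f$ on the LLL. By Eq. (A1), $W$ equals this map times a constant $1+O(B^2)$, up to $O(e^{-c/B})$. It follows that

$$\|(h-\epsilon)W\|\le CB^3,\qquad\|W^\dagger(h-\epsilon)W\|\le CB^4. \tag{A3}$$

We set $P=WW^\dagger$, $Q=1-P$ and $k=Q(h-\epsilon)Q$.

### 3. Interpolation

Let $b(\mathbf x)=b_2(x)b_2(y)$, where $b_2$ is the centered quadratic B-spline. For a lattice function $\psi$, define

$$I\psi(\mathbf x)=\sum_{\mathbf r}b(\mathbf x-\mathbf r)\psi^{\mathbf x}(\mathbf r),\qquad\psi^{\mathbf x}(\mathbf r)=e^{-i\int_{\mathbf x}^{\mathbf r}\mathbf A}\,\psi(\mathbf r),$$

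where the integral is along the straight segment. Jensen's inequality gives $\|I\|\le1$. Differentiation gives

$$\pi_\mu I\psi(\mathbf x)=\sum_{\mathbf r}(-i\partial_\mu b-A_\mu b)(\mathbf x-\mathbf r)\,\psi^{\mathbf x}(\mathbf r). \tag{A4}$$

Put $e(\chi)=\langle\chi,h\chi\rangle=\sum_\mu\|(t_\mu-1)\chi\|^2$. We claim that

$$\|\boldsymbol\pi I\chi\|\le\sqrt{e(\chi)}+CB\|\chi\|, \tag{A5}$$

$$|\langle I\psi,I\chi\rangle-\langle\psi,\chi\rangle|\le C\big(\sqrt{e(\chi)}+B\|\chi\|\big)\|\psi\|, \tag{A6}$$

$$\|IWf-f\|+\|aIWf\|\le CB\|f\|. \tag{A7}$$

For Eq. (A5), note that $b_2'$ is the difference of two shifted tent functions. Summation by parts turns the first term of Eq. (A4) into an average of differences of $\chi^{\mathbf x}$. The weights sum to one over $\mathbf r$ and integrate to one over $\mathbf x$. Each difference has modulus at most $|(t_\mu-1)\chi(\mathbf r)|+CB|\chi(\mathbf r+\mathbf e_\mu)|$, so Jensen's inequality applies. The second term of Eq. (A4) has norm $O(B)\|\chi\|$.

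For Eq. (A6), expand $I\psi$ in the scalar product and replace $I\chi(\mathbf x)$ by $\chi^{\mathbf x}(\mathbf r)$. This produces $\langle\psi,\chi\rangle$. The error is bounded by the same differences on nearby bonds.

For Eq. (A7), use

$$\sum_{\mathbf r}b(\mathbf x-\mathbf r)q(\mathbf r)=q(\mathbf x)+\nabla^2q/8$$

for polynomials $q$ of degree at most two. For low $u$, expand $u^{\mathbf x}(\mathbf r)=(e^{i(\mathbf r-\mathbf x)\cdot\boldsymbol\pi}u)(\mathbf x)$ to second order in $\mathbf r-\mathbf x$. Equations (A2) and (A4) give $\|I\mathsf Su-u\|\le CB\|u\|$ and $\|\boldsymbol\pi(I\mathsf Su-u)\|\le CB^{3/2}\|u\|$. Now take $u=(1+\beta a^{\dagger4})f$.

### 4. The band gap

**Lemma 1.** *We have $k\ge BQ$, $QhQ\le2k$ and $h-\epsilon\ge(1-B)k-CB^4$. Moreover, for $\chi=Q\chi$ and $\kappa=\langle\chi,k\chi\rangle$,*

$$\|P_0I\chi\|\le C\sqrt\kappa,\qquad2B\|aI\chi\|^2\le(1+C\sqrt B)\kappa. \tag{A8}$$

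*Proof.* Let $\chi=Q\chi$ be normalized, and write $e=e(\chi)$. Since $\langle Wf,\chi\rangle=0$, Eqs. (A6) and (A7) give

$$\|P_0I\chi\|\le C(\sqrt e+B),\qquad\|I\chi\|^2\ge1-C(\sqrt e+B).$$

If $e\le2B$, the continuum Landau spectrum then forces $\|\boldsymbol\pi I\chi\|^2\ge3B-CB^{3/2}$, which contradicts Eq. (A5). So $e>2B$. Since $\epsilon\le B$, the first two claims and the first half of Eq. (A8) follow.

Next, $2B\|aI\chi\|^2=\|\boldsymbol\pi I\chi\|^2-B\|I\chi\|^2\le e-B+C\sqrt B\,e$. This gives the second half.

Finally, for a general vector $Wf+\chi$ with $\chi=Q\chi$, Eq. (A3) bounds the cross term in $h-\epsilon$ by $B^2\|\chi\|^2+CB^4\|f\|^2$. This proves the third claim. ∎

## Appendix B: The hard wall

Exponentially small wall shifts are known for the continuum disk [15], and their effect on Laughlin droplets was studied in Ref. [16]. We need an operator inequality on the lattice that retains their exact prefactors.

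With $p_m$ from Eq. (9), define

$$y_m(s)=m!\,p_m(s)s^{-m-1}e^s=\sum_{j\ge0}\frac{m!\,s^j}{(m+1+j)!},\qquad\frac1{\omega_m}=\int_0^\Phi p_my_m\,ds.$$

Both $p_m$ and $y_m$ decrease with $m$, so $\omega_m$ increases with $m$. At fixed $m$ and large $\Phi$, we have $\omega_m\sim\Phi^{m+1}e^{-\Phi}/m!$, and $d\ln\omega_m/d\Phi$ is bounded. Set

$$\Omega=\sum_m\omega_{\min(m,2N-1)}|\varphi_m\rangle\langle\varphi_m|,\qquad\eta=e^{-\Phi/2}+Be^{\Phi/2}\ge2\sqrt B.$$

On $N$ particles, $\Omega$ denotes the corresponding one-body sum.

**Lemma 2.** *Let $1\ll\Phi\le2\lambda$. If a one-particle state $\psi$ is supported in $D$ and $f=W^\dagger\psi$, then*

$$\langle\psi,k\psi\rangle/2B\ge\langle f,\Omega f\rangle-O^*(\eta e^{-\Phi})\|\psi\|^2.$$

*Proof.* First let $u=g(s)\varphi_m$ be a continuum function vanishing for $s\ge\Phi$. Then

$$\|au\|^2=\frac1{m!}\int_0^\Phi s^{m+1}|g'|^2e^{-s}ds,\qquad\langle\varphi_m,u\rangle=-\int_0^\Phi g'p_m\,ds.$$

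Cauchy-Schwarz gives $\|au\|^2\ge\omega_m|\langle\varphi_m,u\rangle|^2$. Summing over angular sectors gives $\|au\|\ge\|\Omega^{1/2}P_0u\|$ for every $u\in H^1_0$ of the disk.

Apply this to $u=I\psi$, which is supported in the disk of radius $R+3$. Enlarging the radius multiplies $\Omega$ by factors $1+O(\sqrt{B\Phi})$. Write $\psi=Wf+Q\psi$ and $\kappa=\langle\psi,k\psi\rangle$. Equations (A7) and (A8) give

$$\|P_0u-f\|\le CB\|f\|+C\sqrt\kappa,\qquad\|au\|\le(1+C\sqrt B)\sqrt{\kappa/2B}+CB\|f\|.$$

Since $\|\Omega\|\le1$, we obtain

$$\|\Omega^{1/2}f\|\le\big(1+O^*(\sqrt B)\big)\sqrt{\kappa/2B}+CB\|f\|.$$

Squaring and using $\|\Omega\|=O^*(e^{-\Phi})$ proves the lemma. ∎

## Appendix C: The contact interaction

For a normalized $N$-boson state $\psi$, define

$$G=(W^\dagger)^{\otimes N}\psi,\qquad\mathcal E=\langle H\rangle-N\epsilon+C_0B^4.$$

By Lemma 1, we can choose $C_0$ so that $\mathcal E$ is at least $(1-B)\sum_i\langle k_i\rangle$ plus the interaction energy. Lemmas 1 and 2 then give

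$$1-\|G\|^2\le C\mathcal E/B, \tag{C1}$$

$$\langle G,\Omega G\rangle\le\frac{\mathcal E}{2B(1-B)}+O^*(\eta e^{-\Phi}). \tag{C2}$$

Equation (C2) requires that $\psi$ lie in the box and that $1\ll\Phi\le2\lambda$.

Let $V_m$ be Haldane's pseudopotential [17], the sum over pairs of the projector onto relative angular momentum $m$. It commutes with $L$.

**Lemma 3.** *For every $\psi$,*

$$\langle G,V_0G\rangle\le C(\lambda\mathcal E/B+B^2),\qquad\langle G,V_2G\rangle\le C(\lambda\mathcal E/B^3+B^2).$$

*Proof.* Let $d$ denote restriction to $\mathbf r_1=\mathbf r_2$. Then $\|d\psi\|^2\le\mathcal E/U$.

The random-walk expansion bounds the diagonal of $(h+B)^{-1}$ by its value without Peierls phases, which is at most $C\lambda$. By Cauchy-Schwarz and Lemma 1, any one-particle $\chi=Q\chi$ therefore obeys $|\chi(\mathbf r)|^2\le C\lambda\langle\chi,k\chi\rangle$.

Write $P_1P_2\psi=\psi-Q_1\psi-P_1Q_2\psi$. Apply the last bound in variable 1 to the second term, and in variable 2 to the third. Projecting the other particles then gives

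$$\|d\,W^{\otimes N}G\|^2\le C\lambda\mathcal E. \tag{C3}$$

Now use $\mathbf r_\pm=(\mathbf r_1\pm\mathbf r_2)/\sqrt2$, and expand $G=\sum_mG_m(\mathbf r_+)\varphi_m(\mathbf r_-)$, suppressing the other variables. Then $\langle G,V_mG\rangle=\binom N2\|G_m\|^2$. We have

$$a_1^{\dagger4}+a_2^{\dagger4}=\tfrac12\big(a_+^{\dagger4}+6a_+^{\dagger2}a_-^{\dagger2}+a_-^{\dagger4}\big),\qquad(a^{\dagger n}\varphi_m)(0)=(-i)^n\sqrt{n!B/2\pi}\;\delta_{nm}.$$

Up to normalization and exponentially small terms, the dressed pair on the diagonal is therefore

$$\sqrt{B/2\pi}\,\Big[G_0+\tfrac\beta2\big(a_+^{\dagger4}G_0-6\sqrt2\,a_+^{\dagger2}G_2+\sqrt{24}\,G_4\big)+O(B^2)\Big],$$

evaluated at $\mathbf r_+=\sqrt2\,\mathbf r$. The remainder is a low function. Apply Eq. (A1), rescaled to the lattice $\sqrt2\Lambda$, and keep either Landau level $0$ or Landau level $2$. This shows that $\|d\,W^{\otimes N}G\|$ is at least $c\sqrt B(\|G_0\|-CB)$, and also at least $cB^{3/2}(\|G_2\|-CB)$. Comparison with Eq. (C3) proves the lemma. ∎

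## Appendix D: Trial states

Define the seminorm

$$[\psi]^2=\Big\langle\psi,\Big(\sum_ih_i-N\epsilon+C_0B^4\Big)\psi\Big\rangle.$$

Its square is bounded by the kinetic energy, and hence by $C\|\psi\|^2$. All our trial states vanish when two particles coincide. They are thus admissible for every $U$, with $\mathcal E=[\psi]^2/\|\psi\|^2$.

### 1. Orbitals adapted to the wall

Assume $1\ll\Phi\le2\lambda$ and $m\le2N-2$. Let $g_m(s)=\omega_m\int_s^\Phi y_m$ for $s\le\Phi$, and $g_m=0$ beyond. Inside the disk,

$$1-g_m=\omega_m\Big[\int_0^sy_m-\int_0^\Phi(1-p_m)y_m\Big].$$

The function $y_m$ and its derivatives are bounded by $e^s$, and $(1-p_m)e^s$ is a polynomial. So $1-g_m$ and its first two derivatives are $O^*(e^{s-\Phi})$ inside the disk.

The function $w_m=(1-g_m)\varphi_m$ is continuous. Off the circle, for $n\le2$, it satisfies

$$|\pi^{(n)}w_m|\le C(\Phi+s)^CB^{(1+n)/2}e^{-\Phi/2-|s-\Phi|/2}.$$

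The formula for $\|au\|^2$ in Lemma 2 gives $\langle aw_m,aw_{m'}\rangle=\omega_m\delta_{mm'}$.

Replace lattice differences by derivatives and sums by integrals. Each of the $O(R)$ cells at the circle costs $O^*(B^2e^{-\Phi})$. The remaining cells cost $O^*(B^{3/2}e^{-\Phi})$ in total. Hence

$$\langle\mathsf Sw_m,(h-\epsilon)\mathsf Sw_{m'}\rangle=2B\omega_m\delta_{mm'}+O^*(B^{3/2}e^{-\Phi}).$$

Also $\|\mathsf Sw_m\|=O^*(e^{-\Phi/2})$. The one-particle seminorm of $\mathsf S\varphi_m$ is $O(B^{3/2})$, by Eq. (A3), because $\mathsf S\varphi_m-W\varphi_m$ is $O(B)$ times a sampled low function, up to exponentially small terms.

Let $\Gamma\varphi_m=\mathsf S(g_m\varphi_m)=\mathsf S\varphi_m-\mathsf Sw_m$, which is supported in $D$. For any normalized $\Psi$ built from these orbitals, the estimates above give

$$\|\Gamma^{\otimes N}\Psi\|^2=1+O^*(e^{-\Phi/2}),\qquad[\Gamma^{\otimes N}\Psi]^2=2B\big(\langle\Psi,\Omega\Psi\rangle+O^*(\eta e^{-\Phi})\big). \tag{D1}$$

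### 2. The Laughlin state

The state $\Psi_{\rm L}$ uses only the orbitals $m\le2N-2$. It vanishes at coincidences, and $g_mg_{m'}-1=O^*(e^{s-\Phi})$. So the amplitude of $\Gamma^{\otimes N}\Psi_{\rm L}$ at $\mathbf r_1=\mathbf r_2=\mathbf r$ is $O^*(Be^{-\Phi})$, in norm over the other variables.

The box has $O(\Phi/B)$ sites. Setting all coincident amplitudes to zero thus changes the norm and seminorm by $O^*(\sqrt Be^{-\Phi})$. With $\Omega_{\rm L}=\langle\Psi_{\rm L},\Omega\Psi_{\rm L}\rangle$, the ground state therefore obeys

$$\mathcal E\le2B\big(\Omega_{\rm L}+O^*(\eta e^{-\Phi})\big). \tag{D2}$$

### 3. The condensate

Assume $e^\Phi\le\lambda$. Multiply $(\Gamma\varphi_0)^{\otimes N}$ by $\prod_{i<j}j(\mathbf r_i-\mathbf r_j)$, where

$$j(\mathbf r)=\min\Big\{1,\frac{\ln(1+|\mathbf r|)}{\ln(1+B^{-1/4})}\Big\}.$$

We have $\sum_{\mathbf r}|\nabla j|^2\le C/\lambda$, while $\sup|\Gamma\varphi_0|^2$ and $e(\Gamma\varphi_0)$ are $O^*(B)$. The change in the state thus has squared norm $O^*(\sqrt B)$ and kinetic energy $O^*(B/\lambda)$. With Eq. (D1), the ground state obeys

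$$\mathcal E\le2B\Big(N\omega_0+e^{-\Phi}\,O^*\big(\eta+\sqrt{e^\Phi/\lambda}\big)\Big). \tag{D3}$$

### 4. Large boxes

Let $\Psi_6\propto\prod_{i<j}(z_i-z_j)^6e^{-\sum_is_i/2}$ be normalized, and put

$$\Theta=\mathsf S^{\otimes N}\Big(1+\beta\sum_ia_i^{\dagger4}\Big)\Psi_6.$$

Four derivatives cannot remove a sixth-order zero, so $\Theta$ vanishes at coincidences. It differs from $W^{\otimes N}\Psi_6$ by $O(B^2)$ times sampled low functions, up to exponentially small terms. Equation (A3) then gives $[\Theta]\le CB^2$.

Let $\Phi_1=\min(\Phi,3\lambda)$. Cut off each particle smoothly between $s=\Phi_1-1$ and $s=\Phi_1$. By Gaussian decay, the part removed has squared norm at most $C\lambda^Ce^{-\Phi_1}$ and kinetic energy at most $C\lambda^CBe^{-\Phi_1}$. For $\Phi\ge(2+\delta)\lambda$, the ground state therefore obeys

$$\mathcal E\le C\lambda^CB^{3+\delta}. \tag{D4}$$

## Appendix E: Proofs of Theorems 1 and 3

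### 1. The state on the plateau

In window (a), $\eta\le\theta$ and $\Phi^C\theta\to0$. Equations (D2) and (C1), together with Lemma 3, give

$$1-\|G\|^2=O^*(e^{-\Phi}),\qquad\langle G,V_0G\rangle=O^*(\theta^2).$$

Let $L_0=N(N-1)$, and decompose

$$G=\gamma\Psi_{\rm L}+G_<+G_>.$$

Here $G_<$ has $L\le L_0$ and is orthogonal to $\Psi_{\rm L}$, while $G_>$ has $L>L_0$.

The zero modes of $V_0$ are $\Psi_{\rm L}$ times symmetric polynomials. So $V_0$ is strictly positive on the finite-dimensional space containing $G_<$, and $\|G_<\|=O^*(\theta)$.

Let $Z$ project onto the states in which all orbitals have $m\le2N-2$. The Laughlin polynomial has degree $2N-2$ in each variable, so it is the only zero mode in the range of $Z$. Also, $Z$ commutes with $L$ and vanishes on all but finitely many angular-momentum sectors. Consequently $V_0+1-Z\ge c$ on $L>L_0$. Since $\Omega\ge\omega_{2N-1}(1-Z)$, we obtain

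$$c\|G_>\|^2\le\langle G_>,\Omega G_>\rangle/\omega_{2N-1}+O^*(\theta^2). \tag{E1}$$

The operator $\Omega$ commutes with $L$ and has norm $O^*(e^{-\Phi})$. Thus

$$\langle G,\Omega G\rangle\ge|\gamma|^2\Omega_{\rm L}+\langle G_>,\Omega G_>\rangle-O^*(\theta e^{-\Phi}).$$

Combine this with Eqs. (C2) and (D2), and use $1-|\gamma|^2=\|G_>\|^2+O^*(\theta)$:

$$\langle G_>,\Omega G_>\rangle\le\Omega_{\rm L}\|G_>\|^2+O^*(\theta e^{-\Phi}).$$

Now $\Omega_{\rm L}\le N\omega_{2N-2}\le C\omega_{2N-1}/\Phi$. Equation (E1) therefore gives

$$(c-C/\Phi)\|G_>\|^2=O^*(\theta),$$

and so $1-|\gamma|^2=O^*(\theta)$. Since $\|\tilde\Psi_{\rm L}-W^{\otimes N}\Psi_{\rm L}\|\le CB$, this proves the overlap bound in Eq. (3).

### 2. The second moment

Let $\mathcal S=\sum_is_i-L_0-N$. For an LLL orbital, $(s-m-1)\varphi_m$ lies in the first excited Landau level. Every term of $\mathcal S\Psi_{\rm L}$ thus has one particle in that level. By Eq. (A1), both $P^{\otimes N}\mathcal S\tilde\Psi_{\rm L}$ and $\langle\tilde\Psi_{\rm L},\mathcal S\tilde\Psi_{\rm L}\rangle$ are exponentially small.

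Write $\psi=\tilde\gamma\tilde\Psi_{\rm L}+\psi'$ with $\psi'\perp\tilde\Psi_{\rm L}$. Then

$$|\langle\psi,\mathcal S\psi\rangle|\le|\langle\psi',\mathcal S\psi'\rangle|+C\|(1-P^{\otimes N})\psi\|+O(e^{-c/B}).$$

Inside the box, $|\mathcal S|\le C\Phi$. Outside it, $\psi'=-\tilde\gamma\tilde\Psi_{\rm L}$, which contributes $O^*(e^{-\Phi})$. Using Eq. (C1), we find

$$|\langle\psi,\mathcal S\psi\rangle|=O^*\big(\|\psi'\|^2+e^{-\Phi/2}\big). \tag{E2}$$

Hence $\langle\sum_is_i\rangle=N^2+O^*(\theta)$, which completes part (a).

### 3. Below the plateau

Let $G_\perp$ be the component of $G$ orthogonal to $\varphi_0^{\otimes N}$. Then

$$\langle G,\Omega G\rangle\ge N\omega_0\|G\|^2+(\omega_1-\omega_0)\|G_\perp\|^2.$$

Equations (C1), (C2) and (D3) give

$$1-\|G\|^2+\|G_\perp\|^2=O^*\big(\eta+\sqrt{e^\Phi/\lambda}\big),$$

which tends to zero in regime (b). The derivation of Eq. (E2) also applies to $\varphi_0^{\otimes N}$, with $L_0$ replaced by $0$. So $\langle\sum_is_i\rangle\to N$, which proves part (b).

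### 4. Above the plateau, and certification

We first show that $\mathcal E/B\to0$ implies, for every fixed integer $\ell$,

$$\Big\langle\sum_is_i\Big\rangle\ge N+\langle G,\min(L,\ell)G\rangle-o(1). \tag{E3}$$

Fix $K$ and let $s_K=\min(s,K)$. This function is bounded, and its gradient is at most $\sqrt{2BK}$. A Riemann-sum estimate using Eq. (A2) gives $\|W^\dagger s_KW-P_0s_KP_0\|\to0$.

The operator $P_0s_KP_0$ is diagonal in the $\varphi_m$. Its eigenvalues increase with $m$, and each tends to $m+1$ as $K\to\infty$. Now use $s\ge s_K$, Eq. (C1), and $\sum_i\min(m_i,\ell)\ge\min(\sum_im_i,\ell)$. Letting first $B\to0$ and then $K\to\infty$ proves Eq. (E3).

In regime (c), Eq. (D4) and Lemma 3 give $\langle G,(V_0+V_2)G\rangle\to0$. A symmetric polynomial annihilated by both operators is divisible by $\prod_{i<j}(z_i-z_j)^4$, so it has $L\ge2L_0$. The space $L<2L_0$ is finite dimensional, and therefore the weight of $G$ in it tends to zero. In particular, the Laughlin overlap vanishes. Equation (E3) with $\ell=2L_0$ gives $\liminf\langle\sum_is_i\rangle\ge N(2N-1)$. This proves part (c).

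Under the hypothesis of Theorem 3, $\mathcal E=o(B/\lambda)$, because $B-\epsilon=O(B^2)$. Equation (C1) and Lemma 3 give $\|G\|\to1$ and $\|G_<\|\to0$. Equation (E3) with $\ell=L_0+1$ then yields

$$\frac{N^2}{2\nu_*}=\Big\langle\sum_is_i\Big\rangle\ge N^2+1-|\gamma|^2-o(1).$$

This is Theorem 3. ∎
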